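\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathbb E\,}
\newcommand{\pr}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ent}{\operatorname{ent}}
\let\eps\epsilon

\title{The clique number of random intersection graphs\\ with arbitrary set sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_1,\dots,S_n$ be independent random subsets of an $m$-element set. Their sizes have distribution $P$, and each set is uniformly distributed given its size. We study the clique number of their intersection graph $G(n,m,P)$.

When $P$ has a power-law tail we find the asymptotics for every exponent $\alpha>0$ and every $m$. The theorem of Bloznelis and Kurauskas required $1<\alpha<2$, sparsity, and $m=\Omega(n^\beta)$ with $\beta>\max\{2-\alpha,\alpha-1\}$. We then remove all assumptions on $P$. If $m\ge n^{\beta}$ for some $\beta>0$, then, up to a factor $1+o(1)$ and an additive $O(\ln n)$, the clique number is that of a graph with independent edges and one planted clique. These results answer two questions of Bloznelis and Kurauskas, on the critical exponent $\alpha=2$ and on dense uniform intersection graphs.
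\end{abstract}

\emph{keywords: clique, random intersection graph, power-law, intersecting family, random hypergraph}

\section{Introduction}

Janson, \L uczak and Norros \cite{jln} found the clique number of a power-law random graph whose edges are independent given the vertex weights. Bloznelis and Kurauskas \cite{bk} asked how clustering changes the answer. They worked with random intersection graphs, where edges are dependent because all vertices that share an attribute form a clique. For a range of heavy-tailed distributions they showed that the dependence has no first-order effect. In this paper we determine its effect for every distribution of set sizes, provided that $m$ is at least a power of $n$ and the clique number is much larger than $\ln n$. It amounts to the presence of a single attribute.

Let $V=\{1,\dots,n\}$ and $W=\{w_1,\dots,w_m\}$. Each vertex $v\in V$ independently draws a size $X_v$ from a distribution $P$ on $\{0,\dots,m\}$, and then a uniformly random set $S_v\subseteq W$ of that size. In the graph $G=G(n,m,P)$ two vertices are adjacent if their sets intersect. Both $m$ and $P$ may depend on $n$. We write $X$ for a random variable with distribution $P$, and $Y=(n/m)^{1/2}X$. Each attribute $w$ defines a \emph{monochromatic} clique $T(w)=\{v:w\in S_v\}$, and we put $\omega'(G)=\max_w|T(w)|$. Limits are taken as $n\to\infty$, \emph{whp} means with probability tending to one, and $o_P$, $O_P$ are as in \cite{jlr}.

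The power-law condition of \cite{bk} is that there are $\alpha>0$, $0<\eps_0<1/2$ and a slowly varying function $L$ such that
\begin{equation}\label{eq.tail}
\pr(Y\ge x_n)\sim L(x_n)x_n^{-\alpha}\qquad\text{whenever } n^{1/2-\eps_0}\le x_n\le n^{1/2+\eps_0}.
\end{equation}
Their main result, \cite[Theorem 1.1]{bk}, states that
\begin{equation}\label{eq.bk}
\omega(G)=(1+o_P(1))(1-\alpha/2)^{-\alpha/2}K(n),\qquad
K(n)=L\bigl((n\ln n)^{1/2}\bigr)n^{1-\alpha/2}(\ln n)^{-\alpha/2},
\end{equation}
if, in addition, $1<\alpha<2$, $\E Y=O(1)$ and $m=\Omega(n^\beta)$ for some $\beta>\max\{2-\alpha,\alpha-1\}$. Our first theorem needs none of these three additional hypotheses. Put
\[
\Lambda=\max\{e,\;n\pr(Y\ge\sqrt n)\},\qquad \kappa=n\pr\bigl(Y\ge\sqrt{n\ln\Lambda}\bigr).
\]

\begin{theorem}\label{thm.power}
Assume \eqref{eq.tail} for some $\alpha>0$, and let $M=\max\{\omega'(G),\kappa\}$. Then for every $\eps>0$
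\[
|\omega(G)-M|\le \eps M+O_P(1).
\]
In particular, $\omega(G)=(1+o_P(1))M$ whenever $M\to\infty$ in probability.
\end{theorem}

\begin{cor}\label{cor.power}
If \eqref{eq.tail} holds with $0<\alpha<2$, then
\[
\omega(G)=(1+o_P(1))\max\bigl\{(n/m)^{1/2}\,\E Y,\ (1-\alpha/2)^{-\alpha/2}K(n)\bigr\}.
\]
\end{cor}

Thus the condition $\beta>2-\alpha$ is superfluous, and the corollary says exactly when \eqref{eq.bk} holds. The case $\alpha=2$ of Theorem~\ref{thm.power} answers a question from the concluding remarks of \cite{bk}. For example, let $m=\Theta(n)$, $\E Y=O(1)$ and $\pr(X\ge1)=\Omega(1)$. The usual balls and bins estimates give $\omega'(G)=(1+o_P(1))\ln n/\ln\ln n$. If $\alpha=2$ and $L$ is constant, then $\omega(G)$ has the same asymptotics. If $\alpha=2$ and $L(x)=c\ln x$, then
\[
\omega(G)=(1+o_P(1))\max\{1,c/2\}\frac{\ln n}{\ln\ln n}.
\]

For general $P$ the clique number need not be the larger of two separate terms. Let $m=n$, and let $X=\lfloor n^{0.6}\rfloor$ with probability $n^{-1/2}$ and $X=\lfloor n^{0.5}\rfloor$ otherwise. The large sets whp meet all other sets, so $\omega(G)\ge(2-o_P(1))\sqrt n$. Yet $\omega'(G)$ is only about $\sqrt n$, and so is the clique number of the corresponding graph with independent edges.

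The right comparison keeps one attribute. Reveal $X_1,\dots,X_n$ and $T=T(w_1)$, and define $G^*$ by joining the pairs $\{u,v\}$ \emph{independently}, with probabilities
\[
\pr(S_u\cap S_v\ne\emptyset\mid X_1,\dots,X_n,T).
\]
In particular $T$ is a clique of $G^*$. Our main result is the following.

\begin{theorem}\label{thm.main}
For all $\beta,\eps>0$ there is a constant $C$ such that, for any $m\ge n^\beta$ and any $P=P(n)$, whp
\[
|\omega(G)-\omega(G^*)|\le\eps\,\omega(G^*)+C\ln n.
\]
Here $G$ and $G^*$ are built from the same sizes $X_v$, and their joint distribution is otherwise arbitrary.
\end{theorem}

The term $C\ln n$ cannot be dropped. If $X=1$ and $n\sim m\ln m$, then $\omega(G^*)$ is about $\ln n$, while $\omega(G)$ is about $e\ln n$.

The concluding remarks of \cite{bk} also ask for the clique number when $m=\Theta(n)$ and all sets have the same size $k=\Omega(n^{1/2})$. The next theorem covers this whole range. We write $G(n,p)$ for the Erd\H os--R\'enyi graph.

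\begin{theorem}\label{thm.uniform}
Let $m\ge n^\beta$ for some $\beta>0$, let $X=k=k(n)$ be deterministic, and put $q=\binom{m-k}{k}/\binom mk$.
\begin{enumerate}
\item[(i)] If $nq\to\infty$ and $M=\max\{nk/m,\ 2q^{-1}\ln(nq)\}$ satisfies $M/\ln n\to\infty$, then $\omega(G)=(1+o_P(1))M$.
\item[(ii)] If $nq=O(1)$, then $\omega(G)=\omega(G(n,1-q))+o_P(n)$.
\end{enumerate}
\end{theorem}

The uniform case is the Erd\H os--Ko--Rado problem for random hypergraphs, first studied by Balogh, Bohman and Mubayi \cite{bbm}. Hamm and Kahn \cite{hk} characterised when the largest intersecting families are monochromatic, for $k<\sqrt{cm\ln m}$ with $c<1/4$. The result closest to Theorem~\ref{thm.uniform} is due to Gauy, H\`an and Oliveira \cite{gho}. In our notation, they obtained the asymptotics for $nq\to0$ and for $nq\gg(m/k)\ln^2(m/k)$. In between they gave bounds that differ by constant or logarithmic factors. They allow $n$ to be superpolynomial in $m$, which we do not. For polynomial $n$, Theorem~\ref{thm.uniform} gives the sharp constant in the intermediate range and locates the transition.

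For binomial $P$ with $\E X=O(\sqrt m)$, conditions under which large cliques are monochromatic appear in \cite{nrs,grs}. Comparisons with $G(n,p)$ in total variation, such as \cite{kln,bbn}, concern $m$ much larger than $n$.

Several of our tools come from earlier work. The lower bound in Theorem~\ref{thm.power} is that of \cite{jln}. Splitting the vertices by set size and using rainbow subgraphs for the small sets follows \cite{bk}, which in turn uses \cite{ajmp}. Showing that at most one attribute is frequent in a clique is a step in \cite{hk}. Lemma~\ref{lem.hit} is modelled on the proof of Janson's inequality by Boppana and Spencer \cite{bs}. The combination of a weak second moment bound with concentration is due to Frieze \cite{frieze}.

Section~\ref{sec.power} contains the proofs of Theorem~\ref{thm.power} and Corollary~\ref{cor.power}, together with a coupling lemma that is used again later. Theorem~\ref{thm.main} is proved in Section~\ref{sec.general} and Theorem~\ref{thm.uniform} in Section~\ref{sec.uniform}. We end with the cases that remain open.

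\section{Power-law intersection graphs}\label{sec.power}

\subsection{Proof of Theorem~\ref{thm.power}}

Throughout the paper $\ell=\ln m$, and inequalities are claimed only for large $n$. Independent uniform subsets of $W$ of sizes $a$ and $b$ are disjoint with probability $q_m(a,b)=\binom{m-a}b/\binom mb$. From the product formula,
\begin{equation}\label{eq.q}
q_m(a,b)\le e^{-ab/m},\qquad \ln q_m(a,b)=-\frac{ab}m\bigl(1+O(m^{-0.4})\bigr)\quad\text{if }a,b\le m^{0.6}.
\end{equation}
We often use the fact that $j$ given attributes all lie in a uniform set of size $x$ with probability at most $(x/m)^j$. We also use Harris's inequality \cite{harris}: increasing functions of independent indicators are positively correlated.

Since $Y\le\sqrt{nm}$, condition \eqref{eq.tail} forces $m\ge n^{2\eps_0}$. Let
\[
\xi_v=X_v/\sqrt m,\qquad N(t)=n\pr(\xi_1\ge t),\qquad \theta=\sqrt{\ln\Lambda},
\]
so that $\kappa=N(\theta)$. By \eqref{eq.tail} and Potter's bounds \cite[Theorem 1.5.6]{bgt},
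\begin{equation}\label{eq.potter}
\tfrac12(t/t')^{2\alpha}\le N(t')/N(t)\le2(t/t')^{\alpha/2}\qquad\text{for }n^{-\eps_0}\le t\le t'\le n^{\eps_0}.
\end{equation}
In particular $\Lambda\le e+2\kappa(\ln\Lambda)^\alpha$ and $\kappa\le2\Lambda(\ln\Lambda)^{-\alpha/4}$.

Fix $\eps\in(0,1/2)$ and any sequence $g\to\infty$ with $g\le n$. Put
\[
s=\kappa+g,\qquad \hat s=\max\{s,\omega'(G)\},\qquad a=\frac{\eps_0}{300(1+\alpha)},\qquad z=s^a.
\]
Then $\Lambda\le s^{1+o(1)}$ and $z^{5\alpha+5}\le m^{0.01}$. Split $V$ into
\begin{align*}
V_0&=\{v:\xi_v<z^{-2}\}, & V_1&=\{v:z^{-2}\le\xi_v<(1-\eps)\theta\},\\
V_2&=\{v:(1-\eps)\theta\le\xi_v<z\}, & V_3&=\{v:\xi_v\ge z\}.
\end{align*}

\begin{lemma}\label{lem.V0}
Whp every clique $U$ with $|U\cap V_0|\ge3\eps\hat s$ satisfies $|U\setminus V_3|\le\omega'(G)+\eps\hat s$.
\end{lemma}

\begin{lemma}\label{lem.V1}
We have $\omega(G[V_1])=o_P(s)$.
\end{lemma}

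\begin{proof}[Proof of Theorem~\ref{thm.power}]
By \eqref{eq.potter}, $\E|V_3|\le2\Lambda z^{-\alpha/2}=o(s)$. By \eqref{eq.tail} and Chebyshev's inequality, $|V_2|\le(1-\eps)^{-\alpha}\kappa+o_P(s)$. The two lemmas now give, whp,
\[
\omega(G)\le\max\{\omega'(G),(1-\eps)^{-\alpha}\kappa\}+4\eps\hat s.
\]
As $\hat s\le M+g$, and $\eps$ and $g$ are arbitrary, the upper bound follows.

For the lower bound we have $\omega(G)\ge\omega'(G)$, and it suffices to consider subsequences along which $\kappa\to\infty$. Then $\kappa=o(\Lambda)$. There are $(1+o_P(1))\kappa$ vertices with $\xi_v\ge\theta$. The expected number of non-adjacent pairs among them is at most $\kappa^2e^{-\theta^2}=\kappa^2/\Lambda=o(\kappa)$. Delete one vertex from each such pair.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.power}]
Here $\ln\Lambda\sim(1-\alpha/2)\ln n$, so $\kappa\sim(1-\alpha/2)^{-\alpha/2}K(n)$. Each $|T(w)|$ is binomial with mean $\mu=(n/m)^{1/2}\E Y$, so $\omega'(G)\ge\mu-o_P(\mu+\kappa)$. If $m\le n^{10}$, Chernoff's bound and a union bound give the matching upper bound. If $m>n^{10}$, then whp no attribute lies in five sets of size at most $m^{0.6}$, since $mn^5m^{-2}\to0$. Taking $g=\kappa$, we get $\omega'(G)\le4+|V_3|=o_P(\kappa)$.
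\end{proof}

\subsection{Proof of Lemma~\ref{lem.V0}}

We first show that two monochromatic cliques overlap very little.

\begin{lemma}\label{lem.codeg}
Let $m\to\infty$, condition on the sizes, and put $\sigma=\sum_vX_v/m$. Whp, for all distinct $y,y'\in W$, the set $T(y)\cap T(y')$ contains at most $10+\sigma m^{-0.1}$ vertices $v$ with $X_v\le m^{0.6}$.
\end{lemma}

\begin{proof}
The count is a sum of independent indicators with mean at most $\sigma m^{-0.4}$. It reaches $j=\lceil10+\sigma m^{-0.1}\rceil$ with probability at most $(e\sigma m^{-0.4}/j)^j\le(em^{-0.3})^{10}=o(m^{-2})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.V0}]
Since $\sigma$ is the average of the $|T(w)|$, we have $\sigma\le\omega'(G)$. So we may assume that
\begin{equation}\label{eq.codeg}
|(T(y)\cap T(y'))\setminus V_3|\le 10+\hat s\,m^{-0.1}=o(\hat s)\qquad\text{for all }y\ne y'.
\end{equation}
Call a subgraph \emph{rainbow} if its edges can be assigned distinct attributes, each shared by the two ends of its edge. Given the sizes, a specified $K_{h,h}$ is present and rainbow with probability at most $m^{h^2}\prod_v(X_v/m)^h=\prod_v\xi_v^h$. For a large constant $h$ and $t\in\{z^{-2},z\}$, \eqref{eq.potter} gives
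\[
\mu(t):=n\E\xi_1^h\I_{\xi_1<t}\le n^{1-\eps_0h}+\int_{n^{-\eps_0}}^thu^{h-1}N(u)\,du=n^{1-\eps_0h}+O(N(t)t^h).
\]
Hence $\mu(z^{-2})\mu(z)=O(n^{1-\eps_0h}\Lambda z^h+\Lambda^2z^{4\alpha-h})=o(1)$ if $h$ is large enough. So we may also assume that there is no rainbow $K_{h,h}$ with one side in $V_0$ and the other in $V\setminus V_3$. These two assumptions imply the following.

\smallskip
\noindent\emph{Claim. Fix $\delta>0$. Let $A\subseteq V_0$ and $B\subseteq V\setminus V_3$ be disjoint and completely joined, with $|A|,|B|\ge\delta\hat s$. Then some attribute $y$ satisfies $|T(y)\cap A|\ge h^{-8}|A|/8$ and $T(y)\cap B\ne\emptyset$.}
\smallskip

Colour each edge between $A$ and $B$ by an attribute shared by its ends, and put $\tau=h^{-4}$. Sample $u_1,\dots,u_h\in A$ and $v_1,\dots,v_h\in B$ independently and uniformly. They are distinct with probability $1-o(1)$, and then two of the edges $u_iv_j$ have the same colour. So some fixed pair of these edges has equal colours with probability at least $\tau$.

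Suppose that the pair is $u_1v_j,u_2v_{j'}$. Then $u_2\in T(y)$ with probability at least $\tau$, where $y$ is the colour of $u_1v_j$. As $u_2$ is independent of $y$, some colour $y$ has $|T(y)\cap A|\ge\tau|A|$.

Otherwise we may take the pair to be $u_1v_1,u_1v_2$. Call $y$ heavy if $|T(y)\cap B|\ge\tau|B|/2$. The same reasoning shows that the colour of $u_1v_1$ is heavy with probability at least $\tau/2$. By \eqref{eq.codeg} and inclusion--exclusion there are at most $4/\tau$ heavy attributes. One of them is the colour of $u_1v_1$ with probability at least $\tau^2/8$, and this proves the claim.

Now let $U$ be as in the lemma. Apply the claim to two halves of $U\cap V_0$. This gives $w$ such that $A=U\cap V_0\cap T(w)$ has size $\Omega(\hat s)$. Let $B=U\setminus(V_3\cup T(w))$. If $|B|\ge\eps\hat s$, a second application gives $y\ne w$ with $|T(y)\cap A|=\Omega(\hat s)$, contrary to \eqref{eq.codeg}. Thus $|B|<\eps\hat s$.
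\end{proof}

\subsection{Proof of Lemma~\ref{lem.V1}}

The next lemma says that the non-edges of an intersection graph are almost independent, once they are thinned so that each vertex has few of them. Edges may be covered by the same attribute any number of times.

\begin{lemma}\label{lem.couple}
Fix $C>0$. Let $m$ be large, $n'\le m^C$ and $1/n'\le\bar q\le1$. Consider at most $n'$ independent uniform subsets $S_v$ of an $m$-element set, of prescribed sizes $x_v\le m-m^{0.99}$, and a set $\mathcal P$ of pairs of indices. Write $q_{uv}=q_m(x_u,x_v)$ and $\pi_{uv}=\min\{q_{uv},\bar q\}$.

Form a graph $H$ by keeping each pair $uv\in\mathcal P$ with $S_u\cap S_v=\emptyset$ independently with probability $\pi_{uv}/q_{uv}$. Let $H^*$ contain the pairs $uv\in\mathcal P$ independently with probabilities $\pi_{uv}$. Then there is a coupling, and a random vertex set $R$, such that
\[
H-R=H^*-R\qquad\text{and}\qquad \E|R|\le n'(n'\bar q)^2m^{-1/5}.
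\]
\end{lemma}

\begin{proof}
Expose the vertices in order of increasing size. At the turn of $v$, let $I_u$ indicate that $uv\in H$, for the earlier $u$ with $uv\in\mathcal P$. Let $\delta_v$ be the total variation distance between the law of $(I_u)$ given the earlier sets and the product law with means $\pi_{uv}$. Use an optimal coupling at each step, and put $v$ into $R$ if it fails. It suffices to prove that $\E\delta_v\le(n'\bar q)^2m^{-1/5}$.

The vertices $u$ with $x_ux_v>\ell^2m$ contribute at most $2n'e^{-\ell^2}$, and we discard them. The others satisfy $x_u\le\ell\sqrt m$ and $x_u\sqrt{x_v}\le(\ell^2m)^{3/4}$.

Let $\hat S$ contain each element independently with probability $p=x_v/m$. Couple it with $S_v$ so that one of the two sets contains the other. Define $\hat I_u$ like $I_u$, with $\hat S$ in place of $S_v$ and with the same thinning. By Chernoff's bound, $||\hat S|-x_v|\le\ell^2\sqrt{x_v}$ except with probability $2e^{-\ell^2/2}$. Since $q_m(x,b+1)/q_m(x,b)=1-x/(m-b)$, on this event
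\[
\frac{q_m(x_u,|\hat S|)}{q_{uv}}=1+O\bigl(\ell^2x_u\sqrt{x_v}\,m^{-0.99}\bigr)=1+O(\ell^{4}m^{-0.24}).
\]
Therefore $\pr(I_u\ne\hat I_u)\le\bar qm^{-0.23}$. The same bound holds for $|\hat\pi_u-\pi_{uv}|$, where $\hat\pi_u=\E\hat I_u$. In particular $\hat\pi_u\le2\bar q$.

Given the earlier sets, the $\hat I_u$ are monotone in the same direction in independent indicators. We use an argument of Newman \cite{newman}. If $f$ is any $\{0,1\}$-valued function of $(\hat I_{u'})_{u'<u}$, then $\sum_{u'<u}\hat I_{u'}-f$ is nondecreasing in these variables. By Harris's inequality, $\Cov(\hat I_u,f)\le\sum_{u'<u}\Cov(\hat I_u,\hat I_{u'})$. Maximising over $f$ gives
\[
\E\bigl|\pr(\hat I_u=1\mid \hat I_{u'},\,u'<u)-\hat\pi_u\bigr|\le2\sum_{u'<u}\Cov(\hat I_u,\hat I_{u'}).
\]
Coupling one coordinate at a time, we see that the law of $(\hat I_u)$ is within $2\sum_u\sum_{u'<u}\Cov(\hat I_u,\hat I_{u'})$ of the product of its marginals. Here
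\[
\Cov(\hat I_u,\hat I_{u'})=\hat\pi_u\hat\pi_{u'}\bigl((1-p)^{-|S_u\cap S_{u'}|}-1\bigr).
\]
Averaging over the earlier sets,
\[
\E(1-p)^{-|S_u\cap S_{u'}|}\le\Bigl(1+\frac p{1-p}\cdot\frac{x_{u'}}m\Bigr)^{x_u}\le\exp(\ell^3m^{-0.49}).
\]
Altogether $\E\delta_v\le2n'e^{-\ell^2}+2n'\bar qm^{-0.23}+8(n'\bar q)^2\ell^3m^{-0.49}$, which is enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.V1}]
By \eqref{eq.potter}, $\E|V_1|\le2\Lambda z^{4\alpha}$, so whp $|V_1|\le n':=\lceil sz^{5\alpha}\rceil$. Condition on such sizes. Let $c=\min\{\eps/2,a\}$ and $\bar q=s^{c-1}$. By \eqref{eq.q}, all pairs in $V_1$ have $q_{uv}\ge\Lambda^{-(1-\eps)}\ge\bar q$.

Apply Lemma~\ref{lem.couple} to all these pairs. Since $n'\bar q\le2m^{0.01}$, we get $\E|R|=o(s)$. The graph $H^*$ is $G(|V_1|,\bar q)$. By the first moment method, its independence number is whp at most $3\bar q^{-1}\ln n'=o(s)$. Every clique of $G[V_1]$ is independent in $H$, and the lemma follows.
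\end{proof}

\section{Arbitrary set sizes}\label{sec.general}

\subsection{Proof of Theorem~\ref{thm.main}}

We condition on $X_v=x_v$ and number the vertices so that $x_1\ge\dots\ge x_n$.

We use the following inequality of Boucheron, Lugosi and Massart \cite{blm}. Let $Z\ge0$ be a function of independent random variables. Suppose there are functions $Z_v$, not depending on the $v$th variable, with $0\le Z-Z_v\le1$ and $\sum_v(Z-Z_v)\le Z$. Then
\begin{equation}\label{eq.conc}
\pr(|Z-\E Z|\ge t)\le2\exp\bigl(-t^2/(2\E Z+t)\bigr).
\end{equation}
This applies to $\omega(G)$, with $Z_v=\omega(G-v)$. It also applies to $\omega(G^*)$. There the $v$th variable consists of $\I_{v\in T}$ and independent uniform variables that decide the pairs $uv$ with $u<v$.

Put $s=\lceil2\max\{\E\omega(G),\E\omega(G^*)\}\rceil$. We shall prove that
\begin{equation}\label{eq.goal}
\E\omega(G)-\E\omega(G^*)=o(s)
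\end{equation}
along every sequence of instances with $m\ge n^\beta$ and $s/\ln n\to\infty$. It follows, by contradiction, that for each $\eps>0$ there is $C$ with $|\E\omega(G)-\E\omega(G^*)|\le\eps\E\omega(G^*)+C\ln n$ for all large $n$ and all sizes. Together with \eqref{eq.conc} this gives the theorem. In proving \eqref{eq.goal} we may pass to subsequences.

Given $T$, the sets $S_v\setminus\{w_1\}$ are independent and uniform, of sizes $x_v-\I_{v\in T}$. A pair not contained in $T$ is then non-adjacent, in both graphs, with probability
\begin{equation}\label{eq.qT}
q_{uv}=q_{m-1}(x_u-\I_{u\in T},\,x_v-\I_{v\in T}).
\end{equation}
Call $v$ \emph{nearly full} if $x_v>m-2m^{0.99}$.

Suppose first that $m\ge n^{300}$. In both graphs the vertices with empty sets are isolated, and whp the nearly full vertices are adjacent to all vertices with non-empty sets. Given $T$, apply Lemma~\ref{lem.couple} to the other vertices, with $n'=n$ and $\bar q=1$. It yields a coupling in which $G=G^*$ whp, and \eqref{eq.goal} follows from \eqref{eq.conc}.

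From now on $n^\beta\le m\le n^{300}$, so $\rho:=s/\ell\to\infty$. Call $v$ \emph{moderate} if $x_v\le\ell^2\sqrt m$, and write
\[
c_{uv}=e^{-x_ux_v/m}.
\]
By \eqref{eq.q}, the probability in \eqref{eq.qT} is $(1+o(1))c_{uv}$, uniformly over moderate pairs. The following properties hold whp, by \eqref{eq.conc}, \eqref{eq.q} and the union bound.
\begin{enumerate}
\item[(P1)] $\omega(G),\omega(G^*)\le s$. In particular $|T(w)|\le s$ for all $w$.
\item[(P2)] All pairs with $x_ux_v\ge\ell^2m$ are adjacent in both graphs.
\item[(P3)] The sets of any two moderate vertices share at most $\ell^5$ attributes.
\end{enumerate}
Property (P1) fails with probability $e^{-\Omega(s)}=o(1/n)$. From $\E|T|\le s/2$ and from (P1) and (P2) we get the deterministic bounds
\begin{equation}\label{eq.det}
\sum_vx_v\le sm/2,\qquad x_v\le\ell\sqrt m\quad\text{for }v>s.
\end{equation}

The plan is to divide a clique into two parts. The first part lies among the largest sets or in one monochromatic clique. It has few possible positions and is handled by Lemma~\ref{lem.couple}. Each vertex of the second part can be chosen in polynomially many ways, and there the first and second moment methods match.

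Fix $\eps\in(0,1/10)$ and let $j_0=\lceil\eps^{-2}\rceil$. For $\gamma>0$ put
\[
r_j=\lfloor sm^{j\gamma}\rfloor,\qquad I_j=\{v\in V:r_j<v\le r_{j+1}\}.
\]
Let $\Delta$ and $\Delta^*$ count the vertices in $(r_1,r_{j_0}]$ of the lexicographically first maximum clique of $G$ and of $G^*$. For $\gamma=j_0^{-i}/20$, $1\le i\le\lceil1/\eps\rceil$, these intervals are disjoint. So one of these values gives $\E\Delta+\E\Delta^*\le\eps s$. Along a subsequence it is constant, and we fix it. Put
\[
J=\lceil1/(\beta\gamma)\rceil,\qquad\lambda=4(1+1/\beta)J^2/\eps^2,\qquad\bar c=\lambda/\rho=o(1).
\]
A \emph{type} is an integer $j\ge j_0$ with $r_j\le n$ and $c_{r_jr_j}\le\bar c$. Note that $r_j\le n$ implies $j\le J$. For $A\subseteq V$ and a real vector $k\ge0$ indexed by the types, let $|k|=\sum_jk_j$ and
\[
\cost(A,k)=\sum_jk_j\sum_{u\in A}c_{ur_j}+\frac12\sum_{j,j'}k_jk_{j'}c_{r_jr_{j'}},\qquad
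\ent(k)=\gamma\ell\sum_jjk_j.
\]
Let $|A|\le s$, and let $\nu$ be a vector with entries in $\{0,\dots,s\}$. The pair $(A,\nu)$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $c_{ur_j}\le\bar c$ whenever $u\in A$ and $\nu_j>0$;
\item[(b)] $\cost(A,k)\le(1-\eps)\ent(k)$ for all real vectors $0\le k\le\nu$.
\end{enumerate}
Deleting vertices from $A$ preserves admissibility. For a graph $F$ on a subset of $V$, let $\Phi(F)$ be the maximum of $|A|+|\nu|$ over admissible pairs in which $A$ is a clique of $F$, possibly empty. Finally, put
\[
Q=\{v\le r_1:x_v\ge\sqrt m\},\qquad \Phi_w=\Phi(G[Q\cup T(w)]),\qquad\Phi^*=\Phi(G^*[Q\cup T]).
\]

\begin{lemma}\label{lem.upper}
Whp $\omega(G)\le\max_w\Phi_w+\Delta+8\eps s$ and $\omega(G^*)\le\Phi^*+\Delta^*+8\eps s$.
\end{lemma}

\begin{lemma}\label{lem.lower}
We have $\omega(G)\ge\Phi_{w_1}-o_P(s)$ and $\omega(G^*)\ge\Phi^*-o_P(s)$.
\end{lemma}

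\begin{lemma}\label{lem.compare}
We have $\E\Phi_{w_1}-\E\Phi^*=o(s)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The $\Phi_w$ are identically distributed and bounded by $(J+1)s$. Deleting a vertex lowers $\Phi_w$ by at most one, and only if it belongs to the optimal $A$. So \eqref{eq.conc} applies. Since $s/\ln m\to\infty$, a union bound gives $\E\max_w\Phi_w=\E\Phi_{w_1}+o(s)$. By the three lemmas, both $\E\omega(G)$ and $\E\omega(G^*)$ lie between $\E\Phi^*-o(s)$ and $\E\Phi^*+9\eps s+o(s)$. As $\eps$ is arbitrary, \eqref{eq.goal} follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem.upper}}

We need an upper bound on the probability that a random set meets many given sets. Janson's inequality is too weak here, because almost all pairs of the given sets intersect.

\begin{lemma}\label{lem.hit}
Let $S$ contain each element of a finite set independently with probability $p<1$. Let $A_1,\dots,A_r$ be subsets and let $0\le\pi_i\le(1-p)^{|A_i|}$. Suppose that $(1-p)^{-|A_i\cap A_j|}\le2$ for $i\ne j$, and that $\sum_{i:y\in A_i}\pi_i\le\eta\le1/4$ for every element $y$. Then
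\[
\pr(S\text{ meets every }A_i)\le\exp\Bigl(-\sum_i\pi_i^{1+4\eta}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $E_i$ be the event that $S\cap A_i=\emptyset$ and an independent coin succeeds, with the coin chosen so that $\pr(E_i)=\pi_i$. Fix $i$, and let $\mathcal C$ be the event that no $E_j$ with $j<i$ occurs. It suffices to show that $\pr(E_i\cap\mathcal C)\ge\pi_i^{1+4\eta}\pr(\mathcal C)$.

Write $A_i=\{y_1,\dots,y_a\}$, and let $\pr_t$ be the product measure obtained by conditioning on $y_1,\dots,y_t\notin S$. Then $\pr(E_i\cap\mathcal C)=\pi_i\pr_a(\mathcal C)$, and $\pr_t(E_j)\le2\pi_j$ for $j<i$. Let $\mathcal C_t$ be the event that no $E_j$ with $j<i$ and $y_t\notin A_j$ occurs. By Harris's inequality,
\[
\pr_t(\mathcal C)\ge\pr_t(\mathcal C_t)\prod_{j<i:\,y_t\in A_j}(1-2\pi_j)\ge(1-2\eta)\pr_t(\mathcal C_t).
\]
Hence
\[
\pr_{t-1}(\mathcal C)=(1-p)\pr_t(\mathcal C)+p\,\pr_t(\mathcal C_t)\le(1+4\eta p)\pr_t(\mathcal C).
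\]
Multiplying over $t$ gives $\pr_a(\mathcal C)\ge e^{-4\eta pa}\pr(\mathcal C)\ge\pi_i^{4\eta}\pr(\mathcal C)$.
\end{proof}

Write $\tilde c_{uv}=\min\{c_{uv},\bar c\}$. For $U,T'\subseteq V$, let $c(U,T')$ be the sum of $\tilde c_{uv}$ over the pairs in $U$ that are not contained in $T'$. Let $h(U)=\sum_{v\in U}\max\{0,\ln(v/s)\}$. If $|T'|\le2s$, then
\begin{equation}\label{eq.union}
\sum_{|U|\le s}e^{-h(U\setminus T')}\le\sum_{i\le s}\frac{(3s+s\ln n)^i}{i!}\le\bigl(e(3+\ln n)\bigr)^s=e^{o(s\ell)}.
\end{equation}

\begin{lemma}\label{lem.first}
Fix $\delta\in(0,1)$. Whp, for every clique $U$ of $G$ consisting of moderate vertices, there is an attribute $w$ such that
\begin{equation}\label{eq.first}
c(U',T(w))\le h(U'\setminus T(w))+\delta s\ell\qquad\text{for all }U'\subseteq U.
\end{equation}
The same holds in $G^*$, with $T$ in place of $T(w)$.
\end{lemma}

\begin{proof}
In this proof all vertices are moderate, and by (P1) we only consider sets of at most $s$ vertices. In $G^*$, given $T$, a set $U'$ is a clique with probability at most $\exp(-(1-o(1))c(U',T))$. Since $c(U',T)\le\lambda s\ell$, the statement for $G^*$ follows from \eqref{eq.union}.

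For $G$, put $D=\lceil\rho/\ln^2\rho\rceil$. Then $D\to\infty$ and $s/D=O(\ell^3)$. Let $d_y(U)=|T(y)\cap U|$, and call $y$ \emph{popular} in $U$ if $d_y(U)\ge D$. Given $W_0\subseteq W$, call a pair in $U$ \emph{exempt} if its two sets share a popular attribute or an attribute of $W_0$. Let $T(W_0)=\bigcup_{y\in W_0}T(y)$.

\smallskip
\emph{Step 1. For any fixed $\delta'>0$, whp all cliques $U$ and all $W_0$ with $1\le|W_0|\le2$ satisfy}
\begin{equation}\label{eq.step1}
\sum_{uv\text{ not exempt}}\tilde c_{uv}\le h(U\setminus T(W_0))+\delta's\ell.
\end{equation}
Fix $W_0$ and condition on the sets $T(y)$, $y\in W_0$, each of size at most $s$. Fix $U$ and expose its sets one at a time. At the turn of $v$, let $B$ consist of $W_0$ and the attributes lying in at least $D$ earlier sets. Then $|B|\le2+s\ell^2\sqrt m/D\le m^{0.6}$. First expose $S_v\cap B$. Let $N_v$ be the set of earlier $u$ with $S_u\cap S_v\cap B=\emptyset$, and put $Z_v=\sum_{u\in N_v}\tilde c_{uv}\le\lambda\ell$. The left side of \eqref{eq.step1} is at most $\sum_vZ_v$.

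For $v$ to be adjacent to all earlier vertices, $S_v\setminus B$ must meet $A_u=S_u\setminus B$ for every $u\in N_v$. The set $S_v\setminus B$ is uniform in $W\setminus B$ and has size at most $x_v$. Replace it by a set containing each element of $W\setminus B$ independently with probability $p=x_v/(m-|B|)$. The size of this set has median $x_v$, so the replacement costs a factor of at most $2$.

We have $(1-p)^{|A_u|}\ge(1-m^{-1/3})c_{uv}$, and every element lies in fewer than $D$ of the $A_u$. If the earlier sets satisfy (P3), Lemma~\ref{lem.hit} therefore applies with
\[
\pi_u=(1-m^{-1/3})\tilde c_{uv},\qquad\eta=D\bar c=O(\ln^{-2}\rho).
\]
Since $\eta\ln\rho\to0$, we have $\pi_u^{1+4\eta}\ge(1-o(1))\tilde c_{uv}-\rho^{-2}$. Also $s\rho^{-2}=o(\ell)$. So the conditional probability that $v$ is adjacent to all earlier vertices is at most $e^{-Z_v+o(\ell)}$, uniformly. Taking conditional expectations in turn,
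\[
\E\,\I_{\{U\text{ is a clique satisfying (P3)}\}}\exp\Bigl(\sum_vZ_v\Bigr)\le e^{o(s\ell)}.
\]
By Markov's inequality and \eqref{eq.union}, some such clique violates \eqref{eq.step1} with probability at most $e^{-\delta's\ell+o(s\ell)}$. Now sum over the at most $m^2$ choices of $W_0$.

\smallskip
\emph{Step 2. Whp every $U$ satisfies $\Sigma(U):=\sum_{y\text{ popular}}d_y(U)\le8s/\beta$.}

Any $d$ specified incidences between vertices and attributes are present with probability at most $(\ell^2m^{-1/2})^d$. Summing over the possible popular attributes and their incidences with $U$,
\[
\E m^{\Sigma(U)/4}\le\Bigl(1+\sum_{d\ge D}\binom sd(\ell^2m^{-1/4})^d\Bigr)^m\le\Bigl(1+\sum_{d\ge D}m^{-d/5}\Bigr)^m\le2.
\]
So $\pr(\Sigma(U)>8s/\beta)\le2m^{-2s/\beta}\le2n^{-2s}$, and there are at most $(n+1)^s$ sets $U$.

\smallskip
\emph{Step 3. One attribute is enough.}

Choose $\tau>0$ with $(1+8\lambda/\beta)\tau\le\delta/2$, and use Step 1 with $\delta'=\tau^3/5\le\delta/2$. Call $v$ \emph{costly} if $c_{vv}\ge\tau/\rho$. Note that $c_{uv}$ lies between $c_{uu}$ and $c_{vv}$.

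Suppose that two attributes $w,w'$ each belong to at least $\tau s$ costly vertices of a clique $U$. By Lemma~\ref{lem.codeg} and \eqref{eq.det}, any two attributes share at most $10+sm^{-0.1}=o(D)$ moderate vertices. So $U$ contains sets $A\subseteq T(w)\setminus T(w')$ and $A'\subseteq T(w')\setminus T(w)$, each of at least $\tau s/2$ costly vertices. For the same reason no third attribute is popular in $A\cup A'$. Apply \eqref{eq.step1} to $A\cup A'$ with $W_0=\{w,w'\}$. No pair between $A$ and $A'$ is exempt, so the left side is at least $\tau^3s\ell/4$. The right side is $\tau^3s\ell/5$, a contradiction.

Hence there is $w$ such that every other attribute belongs to fewer than $\tau s$ costly vertices of $U$. Apply \eqref{eq.step1} to $U'\subseteq U$ with $W_0=\{w\}$. It remains to bound the contribution of the exempt pairs not contained in $T(w)$. Those with no costly end contribute at most $s^2\tau/\rho=\tau s\ell$. Those with a costly end number at most $\tau s\,\Sigma(U')\le8\tau s^2/\beta$, and contribute at most $8\lambda\tau s\ell/\beta$. This proves \eqref{eq.first}.
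\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.upper}]
We treat $G$; the proof for $G^*$ is the same. Let $U$ be the first maximum clique, so $|U|\le s$. Apply Lemma~\ref{lem.first} with $\delta=\gamma/2$ to its moderate part, and write $T'=T(w)$ for the resulting clique. By \eqref{eq.first}, the number of moderate pairs in $U$ that are not contained in $T'$ and have $c_{uv}\ge\bar c$ is at most
\begin{equation}\label{eq.capped}
(1+1/\beta)s\ell/\bar c=(\eps s/J)^2/4.
\end{equation}
Let $A_0=U\cap(Q\cup T')$, and let $U_j=(U\setminus T')\cap I_j$ for $j\ge j_0$. The vertices of $U_j$ are moderate, by \eqref{eq.det}. We discard the following vertices.
\begin{itemize}
\item The at most $\Delta$ vertices of $U\setminus T'$ in $(r_1,r_{j_0}]$.
\item The vertices $v\le r_1$ of $U\setminus(Q\cup T')$. They have $x_v<\sqrt m$, so by \eqref{eq.capped} there are at most $\eps s$ of them.
\item The sets $U_j$ with $|U_j|<\eps s/J$, at most $\eps s$ vertices in all. By \eqref{eq.capped}, every remaining $j$ is a type, and in particular $x_{r_j}\ge\sqrt m$.
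\item The vertices $u\in A_0$ with $c_{ur_j}>\bar c$ for some remaining $j$. Such a $u$ is moderate and has $c_{uv}>\bar c$ for all $v\in U_j$. By \eqref{eq.capped} there are at most $\eps s$ of them.
\end{itemize}
Let $A_1$ be the rest of $A_0$. Put $\nu_j=|U_j|$ for the remaining $j$, and $\nu_j=0$ for the other types. Then $(A_1,\nu)$ satisfies (a).

Given $0\le k\le\nu$, let $U'$ consist of the moderate vertices of $A_1$ and $\lceil k_j\rceil$ vertices from each $U_j$. Since $x_v\le x_{r_j}$ on $I_j$,
\[
c(U',T')\ge\cost(A_1,k)-s\bar c-s^2e^{-\ell^2},\qquad h(U'\setminus T')\le\ent(k)+\gamma s\ell+O(\ell).
\]
The two subtracted terms account for the diagonal and for the non-moderate vertices of $A_1$. So \eqref{eq.first} gives
\begin{equation}\label{eq.near}
\cost(A_1,k)\le\ent(k)+2\gamma s\ell\qquad\text{for all }0\le k\le\nu.
\end{equation}

Let $k^*$ maximise $\Psi(k)=\cost(A_1,k)-(1+\eps)\ent(k)$ on this box. Since $\Psi(k^*)\ge0$, \eqref{eq.near} gives $\eps\ent(k^*)\le2\gamma s\ell$. Hence $|k^*|\le2s/(\eps j_0)\le2\eps s$. For $0\le k\le\nu-k^*$ we have $\Psi(k^*)\ge\Psi(k^*+k)\ge\Psi(k^*)+\Psi(k)$, and so $\Psi(k)\le0$.

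Obtain $A$ from $A_1$ by deleting the $\lceil2\eps|A_1|\rceil$ vertices with the smallest sets. This multiplies each sum $\sum_uc_{ur_j}$ by at most $1-2\eps$. Let $\nu'=\lfloor(1-2\eps)(\nu-k^*)\rfloor$, rounded coordinatewise. If $0\le k\le\nu'$, then $k=(1-2\eps)k'$ with $k'\le\nu-k^*$, and
\[
\cost(A,k)\le(1-2\eps)^2\cost(A_1,k')\le(1-2\eps)(1+\eps)\ent(k)\le(1-\eps)\ent(k).
\]
Thus $(A,\nu')$ is admissible, and $|A|+|\nu'|\ge|U|-\Delta-7\eps s-J-1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem.lower}}

Condition on $T$, where $|T|\le s$. For $G$, condition also on the sets of the vertices in $Q\cup T$. For $G^*$, condition on $G^*[Q\cup T]$. Choose an optimal admissible pair $(A,\nu)$. We must extend $A$ by $|\nu|-o_P(s)$ vertices.

Each type $j$ has $x_{r_j}\ge\sqrt m$. By \eqref{eq.det}, $r_j\le s\sqrt m/2$, and hence $m^{j\gamma}\le\sqrt m$. Since $|I_{j-1}|\ge sm^{j\gamma}/2$, we can choose in $I_{j-1}\setminus T$ a family of $\nu_j$ disjoint \emph{blocks}, each of size $\lceil m^{(1-\eps/2)j\gamma}\rceil$. We call their vertices \emph{candidates} of type $j$. There are $O(sm^{1/2-\eps/4})$ candidates in all, and those of type $j$ satisfy $x_{r_j}\le x_v\le\ell\sqrt m$. By (P2) the candidates are whp adjacent to all non-moderate vertices of $A$. Let $A'$ be the moderate part of $A$.

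Define a random graph $\Gamma$ in which pairs are non-adjacent independently, with the following probabilities:
\begin{itemize}
\item $(1+\eps/8)c_{ur_j}$ for $u\in A'$ and a candidate of type $j$;
\item $(1+\eps/8)c_{r_jr_{j'}}$ for two candidates of types $j$ and $j'$.
\end{itemize}
No other pairs are considered. By (a) and the definition of a type, all these probabilities are at most $2\bar c$.

By \eqref{eq.qT} we can couple $\Gamma$ with $G^*$ so that $\Gamma\subseteq G^*$. We claim that we can also arrange $\Gamma\subseteq G$ whp. Expose the candidates one at a time. For a candidate $v$ of type $j$, let $\hat S_v$ contain each element of $W\setminus\{w_1\}$ independently with probability $p=(1-m^{-0.1})x_{r_j}/m$. By Chernoff's bound we can arrange that whp $\hat S_v\subseteq S_v$ for all $v$.

Test, one at a time, whether $\hat S_v$ misses $S_u$, where $u$ runs over $A'$ and the earlier candidates. Suppose that $t$ of these sets have been missed so far. Conditioning on the misses removes their elements from the ground set. By Harris's inequality, conditioning on the hits can only lower the probability of a further miss. So, as long as the earlier sets satisfy (P3) and $t\le m^{1/2-\eps/5}$, the next miss has conditional probability at most
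\[
\exp\bigl(-p(x_u-1-t\ell^5)\bigr)\le(1+o(1))c_{ur_j}.
\]
This is at most the probability of the corresponding non-edge of $\Gamma$. We can therefore couple the tests so that every miss is a non-edge of $\Gamma$, until one of the two conditions fails. A candidate has $O(\ell m^{1/2-\eps/4})$ non-neighbours in $\Gamma$ in expectation. By Chernoff's bound, whp none has more than $m^{1/2-\eps/5}$. So whp neither condition ever fails, and the claim follows.

A \emph{transversal} picks one vertex from each block. Call it \emph{good} if it is a clique of $\Gamma$ and is completely joined to $A'$. All transversals are good with the same probability $p_0$. Let $Z$ be the number of good ones. Suppose that two transversals agree exactly on a set $\mathcal B$ of blocks, with $k_j$ blocks of type $j$. By (b), both are good with probability at most
\[
p_0^2\exp\bigl((1+\eps/4)\cost(A,k)\bigr)\le p_0^2\exp\bigl((1-3\eps/4)\ent(k)\bigr).
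\]
Two independent uniform transversals agree on $\mathcal B$ with probability at most $\exp(-(1-\eps/2)\ent(k))$. Therefore
\[
\frac{\E Z^2}{(\E Z)^2}\le\sum_{\mathcal B}e^{-\eps\ent(k)/4}\le(1+m^{-\eps\gamma/4})^{|\nu|}=e^{o(s)},
\]
and $\pr(Z>0)\ge e^{-o(s)}$.

Let $Z'$ be the size of the largest clique of candidates in $\Gamma$ that has at most one vertex in each block and is completely joined to $A'$. Then $Z'\le|\nu|\le Js$ and $\pr(Z'=|\nu|)\ge e^{-o(s)}$. Inequality \eqref{eq.conc} applies to $Z'$. It gives first $\E Z'\ge|\nu|-o(s)$, and then $Z'\ge|\nu|-o_P(s)$. All estimates are uniform in $(A,\nu)$, so the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem.compare}}

By \eqref{eq.det} there are at most $s$ nearly full vertices, and each lies outside $T$ with probability at most $2m^{-0.01}$. So the set $R_0$ of nearly full vertices outside $T$ has expected size $o(s)$. By \eqref{eq.qT}, the nearly full vertices in $T$ are whp adjacent to all of $Q\cup T$ in both graphs.

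Condition on $T$, where $|T|\le s$. Apply Lemma~\ref{lem.couple}, on the ground set $W\setminus\{w_1\}$, to the vertices of $Q\cup T$ that are not nearly full. Let $\mathcal P$ consist of their pairs that are not contained in $T$, and take
\[
n'=\lceil2sm^\gamma\rceil,\qquad\bar q=\min\{1,m^\gamma/s\}.
\]
Then $\E|R|=O(sm^{5\gamma-1/5})=o(s)$. Call a pair in $\mathcal P$ \emph{capped} if $q_{uv}>\bar q$. The edges of $H$ are non-edges of $G$, and they include all uncapped non-edges in $\mathcal P$. We can realise $G^*$ so that it is related to $H^*$ in the same way.

By the union bound, whp every independent set of $H^*$ with at most $s$ vertices contains at most $2s\bar q^{-1}\ln n$ capped pairs. If $\bar q=1$ there are no capped pairs, and otherwise this bound is $o(s^2)$. Choose $t=o(s)$ so that $\binom t2$ exceeds the number of capped pairs in every such set.

Let $A$ be a clique with at most $s$ vertices in either $G[Q\cup T]$ or $G^*[Q\cup T]$. Then $A\setminus(R\cup R_0)$ contains no edge of $H$ or of $H^*$. Delete from this set the $t$ vertices with the smallest sets inside $T$, and the $t$ with the smallest sets outside $T$ (or all of them, if there are fewer). The probability \eqref{eq.qT} is nonincreasing in both sizes. So if a capped pair remained, the deleted vertices would span at least $\binom t2$ capped pairs, which is impossible. What remains is therefore a clique in both $G$ and $G^*$.

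Since admissibility is preserved under deletion, whp $|\Phi_{w_1}-\Phi^*|\le|R|+|R_0|+2t$. Both variables are $O(s)$, and the lemma follows. \qed

\section{Uniform intersection graphs}\label{sec.uniform}

\begin{proof}[Proof of Theorem~\ref{thm.uniform}]
If $q<n^{-2}$, then $G$ and $G(n,1-q)$ each have $O_P(1)$ non-edges and (ii) is immediate. So assume $q\ge n^{-2}$. By \eqref{eq.q}, $k^2\le2m\ln n$. Hence $|T|=o_P(n)$, and the probabilities \eqref{eq.qT} equal $(1+o(1))q$. By Theorem~\ref{thm.main} it suffices to prove both statements for $G^*$.

If $nq=O(1)$, we can couple $G^*$ and $G(n,1-q)$ so that they differ on $o_P(n)$ pairs outside $T$. This gives (ii). By \eqref{eq.conc}, the conclusion does not depend on the coupling.

In case (i) we have $|T|=nk/m+o_P(M)$. Frieze's theorem \cite{frieze} states that the independence number of $G(n,q)$ is $(2+o_P(1))q^{-1}\ln(nq)$ when $q\to0$ and $nq\to\infty$. Applied to the complement of $G^*-T$, it completes the lower bound when $q\to0$. If $q$ stays bounded away from zero, then $M=nk/m$ and $T$ itself suffices.

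For the upper bound, fix $\eps\in(0,1)$ and condition on $T$ with $|T|\le(1+\eps)M$. A set of $r=\lceil(1+2\eps)M\rceil$ vertices has $b\ge\eps M\ge\eps/q$ vertices outside $T$. At least $b(r-1)/2$ of its pairs are not contained in $T$. So the expected number of cliques of size $r$ is at most
\[
\sum_{b\ge\eps M}2^{|T|}\Bigl(\frac{en}b\Bigr)^be^{-(1-o(1))qb(r-1)/2}
\le4^M\sum_{b\ge\eps M}\Bigl(\frac e\eps(nq)^{-\eps}\Bigr)^b\to0.\qedhere
\]
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm.main} determines the clique number of $G(n,m,P)$ asymptotically, in terms of a graph with independent edges, whenever $m\ge n^\beta$ and the answer is much larger than $\ln n$. It leaves two regimes open.

The first is that of cliques of size $O(\ln n)$. There the best of the $m$ attributes can do much better than a typical one, so a single planted clique $T(w_1)$ is the wrong comparison. Theorem~\ref{thm.power} handles this regime for power-law tails. For arbitrary $P$ we expect that maximising over the choice of the planted attribute gives the right answer, but we have not proved this.

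The second is $m=n^{o(1)}$. Sets of size proportional to $m$ may then be disjoint often enough to matter, and Lemma~\ref{lem.codeg} says nothing about them. We do not know whether one attribute still suffices.

\end{document}
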